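# Ghost-free regular black holes of every horizon topology, with a complete and stable interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Removing the inner horizon of a regular black hole helps only if the interior is geodesically complete and survives perturbations. We construct a covariant scalar-tensor-Maxwell theory whose black holes have both properties, with spherical, toroidal or hyperbolic horizon. Their exterior is exactly that of a charged dilaton black hole, and their interior bounces into de Sitter expansion. They have no Cauchy horizon, all their geodesics are complete, and their curvature obeys a bound independent of mass and charge. There are no ghosts, gradient instabilities or superluminal modes at any point. We also prove that the interior is nonlinearly stable under small perturbations, with no symmetry or decay assumption, so that mass inflation does not occur.

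## 1 Introduction

Observations of black holes probe their exterior, where they agree with General Relativity (GR). In the interior GR predicts singularities, and regular black holes are attempts to describe what replaces them. We study the static ones,

$$ds^2=-f(x)dt^2+\frac{dx^2}{f(x)}+r(x)^2d\Sigma_k^2,\tag{1}$$

where $\Sigma_k$ is a closed orientable surface of curvature $k=1,0,-1$.

Most models have a de Sitter core behind a Cauchy horizon, and suffer from mass inflation [1]. Calzà, Rinaldi and Zerbini [2] found that for $k=0,-1$ and $r=x$ the curvature can be finite at $r=0$ although $f$ has only one positive zero. Their metrics are geodesically incomplete, as we explain in Sec. 2. Moreover, the absence of a Cauchy horizon does not by itself exclude mass inflation [3].

An expanding universe inside a black hole is an old alternative [4]. It is realized exactly by the black universes of [5], which need a phantom scalar. Other single-horizon models arise in non-polynomial gravity [6], or as geometries with a finite-area core, for which mode stability against scalar perturbations has been shown [7]. On the negative side, there are obstructions to stable regular black holes in Horndeski theory [8]. Peng, Tao, Zhu and Cai [9] have excluded stable two-horizon solutions with a radial scalar in a much larger class of theories, leaving other interior causal structures open.

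In this paper we obtain, for all three topologies:

- geodesically complete black holes without Cauchy horizon, with uniformly bounded curvature and with no ghost or gradient instability anywhere (Theorem 1);
- nonlinear stability of their interior without symmetry (Theorem 2).

To our knowledge, neither result was available even for $k=1$.

The construction joins two ingredients. For one value of the coupling, the singularity of the charged dilaton black holes [10] is isotropic, so a cosmological bounce can replace it. Stable bounces are obstructed in Horndeski theory [11] but exist beyond it [12], where the map to Horndeski variables becomes singular at one instant [13]. We describe that instant with an auxiliary field and a Lagrange multiplier. A multiplier was also used for the mimetic black hole of [14].

Sec. 2 derives the field equations and a no-go theorem. Sec. 3 constructs the solutions, Sec. 4 proves their stability, and Sec. 5 discusses the limits of the result. We set $8\pi G_N=1$ and measure lengths in units of the scale $\ell$ at which GR is modified.

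## 2 Single-horizon interiors with general topology

Radial light rays of (1) have $x$ as an affine parameter, and their tangent $l$ satisfies $R_{\mu\nu}l^\mu l^\nu=-2r_{xx}/r$. If $r=x$, they reach $r=0$ at finite affine parameter, whatever $f$ and $k$ are. For instance, the hyperbolic cores of [2] approach $dt^2-dr^2+r^2d\Sigma_{-1}^2$. This is a line times a Milne wedge, whose covering space has a Cauchy horizon at $r=0$.

More generally, a concave $r(x)$ with $r_x>0$ at the horizon vanishes at finite $x$. A complete interior must therefore violate the null convergence condition. The problem is to do so without an instability.

### 2.1 Field equations and the scalar cone

Let $X=-\frac12(\nabla\phi)^2$ and $\alpha=\sqrt{2/3}$, and consider

$$I=\int d^4x\sqrt{-g}\left[\frac R2+K(\phi,\psi)-G(\psi)\Box\phi+\lambda\big(X-\chi(\psi)\big)-\frac14e^{-\alpha\phi}F^2\right].\tag{2}$$

A prime denotes $\partial_\psi$. Where $\chi'\ne0$, the fields $\psi$ and $\lambda$ can be eliminated, and (2) is kinetic gravity braiding [15], a Horndeski theory. We call a zero of $\chi'$ a *fold*.

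Write $v_\mu=\nabla_\mu\phi$, $S_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $\mathcal J=-K_\phi-\frac\alpha4e^{-\alpha\phi}F^2$. Besides the Maxwell equations and $X=\chi$, the field equations are

$$\mathcal E\equiv K'-G'\Box\phi-\lambda\chi'=0,\qquad \mathcal C\equiv\nabla_\mu(\lambda v^\mu-\nabla^\mu G)-\mathcal J=0,\tag{3}$$

$$R_{\mu\nu}=\mathcal R_{\mu\nu}\equiv\lambda v_\mu v_\nu-2v_{(\mu}\nabla_{\nu)}G+(\lambda X-K)g_{\mu\nu}+T^F_{\mu\nu},\tag{4}$$

where $T^F$ is the stress tensor of the Maxwell term. Using only $X=\chi$ and the identity $\Box X+v\cdot\nabla\Box\phi=-S_{\mu\nu}S^{\mu\nu}-R_{\mu\nu}v^\mu v^\nu$, one finds

$$v\cdot\nabla\mathcal E+\chi'\mathcal C=\Phi+G'(R_{\mu\nu}-\mathcal R_{\mu\nu})v^\mu v^\nu,\tag{5}$$

with

$$\begin{aligned}\Phi={}&(K''-G''\Box\phi-\lambda\chi'')\,v\cdot\nabla\psi-2XK'_\phi+\chi'(\lambda\Box\phi-\mathcal J)\\&+(G'\chi''-G''\chi')(\nabla\psi)^2+G'(S_{\mu\nu}S^{\mu\nu}+\mathcal R_{\mu\nu}v^\mu v^\nu).\end{aligned}$$

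Thus $\Phi=0$ on every solution. Its derivatives with respect to $S_{\mu\nu}$, $\nabla_\mu\psi$ and $\lambda$ are

$$\begin{aligned}\Phi_S^{\mu\nu}&=(\lambda\chi'-G''v\cdot\nabla\psi)g^{\mu\nu}+2G'S^{\mu\nu},\\ \Phi_\psi^\mu&=(K''-G''\Box\phi-\lambda\chi''+4XG'^2)v^\mu+2(G'\chi''-G''\chi')\nabla^\mu\psi,\\ \Phi_\lambda&=\chi'\Box\phi-\chi''v\cdot\nabla\psi+2X^2G'.\end{aligned}$$

Define

$$\mathcal Z^{\mu\nu}=\chi'\Phi_S^{\mu\nu}-v^{(\mu}\Phi_\psi^{\nu)}-G'\Phi_\lambda g^{\mu\nu}.\tag{6}$$

Away from a fold, substitute $\nabla_\mu\psi=-S_{\mu\nu}v^\nu/\chi'$ and $\lambda=(K'-G'\Box\phi)/\chi'$. Then $\Phi/\chi'=0$ is a second-order equation for $\phi$ with principal symbol $\mathcal Z^{\mu\nu}/\chi'^2$. This is the acoustic metric of [15], and it equals $g^{\mu\nu}$ for a canonical scalar. At a fold, $\mathcal Z$ remains the scalar cone, as Sec. 4.1 shows.

Gravitons and photons have their usual kinetic terms and propagate on the light cone. We use the standard criterion [15]: there is no ghost or gradient instability when $\mathcal Z$ has signature $(-+++)$ and shares a time direction with $g$.

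### 2.2 The interior equations

Where $f<0$, put $A=\sqrt{-f}$ and $dx=-A\,d\tau$, so that

$$ds^2=-d\tau^2+A^2dt^2+r^2d\Sigma_k^2.$$

Take $F=Q\,\mathrm{vol}_\Sigma$ and $\dot\phi=m(\psi)\equiv\sqrt{2\chi}$. With $H_A=\dot A/A$ and $H_r=\dot r/r$, define

$$\theta=H_A+2H_r,\quad \sigma=H_A-H_r,\quad n=\lambda m-\dot G,\quad q=mG',\quad \kappa=\frac k{r^2},\quad \mathcal M=\frac{e^{-\alpha\phi}Q^2}{2r^4}.$$

Equations (3) and (4) become two constraints,

$$\tfrac13(\theta^2-\sigma^2)+\kappa=mn-K+\mathcal M,\qquad K'+\theta q-nm'=0,\tag{7}$$

and three evolution equations,

$$\begin{aligned}\dot n&=-\theta n+K_\phi+\alpha\mathcal M,\\ \dot\theta&=-\tfrac32(mn-q\dot\psi)-\sigma^2+\kappa-2\mathcal M,\\ \dot\sigma&=-\theta\sigma+\kappa-2\mathcal M.\end{aligned}\tag{8}$$

The second constraint is preserved exactly when

$$\mathcal D\dot\psi=\tfrac32mnq-\theta nm'+q(\sigma^2-\kappa+2\mathcal M)+m'(K_\phi+\alpha\mathcal M)-mK'_\phi,\tag{9}$$

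where

$$\mathcal D=K''+\theta q'-nm''+\tfrac32q^2.$$

The first constraint is then preserved too, because the time derivative of its residual is $\dot\psi(K'+\theta q-nm')$.

In the comoving orthonormal frame, $S=\mathrm{diag}(\dot m,-mH_A,-mH_r,-mH_r)$. Substitution in (6) gives $\mathcal Z=m^2\,\mathrm{diag}(-\mathcal D,\mathcal N_A,\mathcal N_r,\mathcal N_r)$, with

$$\mathcal N_i=\frac{nm'^2+(q'm'-qm'')\dot\psi+qm'(\theta-2H_i)}{m}-\frac{q^2}2.\tag{10}$$

The squared sound speeds are $\mathcal N_i/\mathcal D$. We call a solution *healthy* if $0<\mathcal N_i\le\mathcal D$. This also excludes superluminal propagation in every direction.

### 2.3 A no-go theorem for every topology

Suppose $m'\ne0$, and let $\Theta=H_r-mq/(2m')$. Equations (8) give $\dot H_r=\sigma H_r-\frac12(mn-q\dot\psi)$, and hence

$$\frac{m^2\mathcal N_A}{2m'^2}=-\dot\Theta+H_A\Theta-\Theta^2.\tag{11}$$

If $\mathcal N_A\ge0$, then $d(\Theta/A)/ds\le-(\Theta/A)^2$, where $s=\int A\,d\tau$ is affine for radial light rays. A negative $\Theta/A$ therefore diverges at finite $s$. When GR holds near the horizon, $\Theta=H_r<0$ there. We obtain a black hole version of the theorem of [11]:

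*For any $k$, a healthy interior with $\Theta<0$ at some time either meets a fold or ends at finite affine distance.*

## 3 Overcoming the no-go theorem with a fold

### 3.1 The action

We define the functions in (2) from a flat reference bounce. Fix a small $\rho_1>0$ and choose smooth functions of $\rho\in(0,1]$ as follows.

- $B=\rho^2\zeta(\rho/\rho_1)$, where $\zeta$ is non-decreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.
- $P=\rho\,\varpi(\ln\rho)$, where $\varpi=1$ for very small $\rho$, $\varpi=3/4$ for $\rho\ge\rho_1/2$, and $-1/4\le d\varpi/d\ln\rho\le0$. Thus $1/2\le P_\rho\le1$.
- $\varepsilon=\rho+P$ and $m=\varepsilon/n$, where $dn/n=d\rho/\varepsilon$ and $n=\sqrt{2\rho}$ for very small $\rho$. Thus $m_\rho=P_\rho/n$.

Let $\rho(\tau)$ be the even bouncing solution of

$$3H^2=\rho-B,\qquad\dot\rho=-3H\varepsilon.$$

Near the bounce this is the Friedmann equation of loop quantum cosmology [16], and $\rho=(1+147\tau^2/64)^{-1}$. Choose $T$ so large that $P=\rho$ and $B=0$ for $|\tau|\ge T-1$. For $|\psi|\le T$, set

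$$\chi=\tfrac12m^2,\qquad K_0=P+B,\qquad G'=nB_\rho,\tag{12}$$

with the right-hand sides evaluated at $\tau=\psi$.

For $T-1\le|\psi|\le T$ we have $K_0=\chi$ and $G'=0$. Keep these relations for $|\psi|>T$, and extend $\chi$ evenly with $\chi'\neq0$ and $\chi\to-\infty$. Since $m'=-3HP_\rho m$, the only fold is at $\psi=0$.

Finally, let $\beta(\psi)$ be a smooth step from $0$ to $1$ in a small neighbourhood of $\psi=0$, and put

$$K=K_0-(1-\beta)\mathcal V-\beta\Lambda,\qquad\mathcal V=-\frac3{L^2}\cosh\alpha\phi,\qquad 0<L\le\infty.\tag{13}$$

The small constant $\Lambda>0$ is fixed below.

For $|\psi|\ge T-1$ the action is ordinary Einstein–Maxwell–dilaton theory. Its potential is $\mathcal V$ on the branch $\psi<0$ and $\Lambda$ on the branch $\psi>0$. Near the fold, the metric $e^{-\psi}g$ has the invertible kinetic variable $e^\psi\chi(\psi)$. In that frame (2) is a single-field degenerate higher-order scalar-tensor theory.

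### 3.2 The reference bounce is healthy

Set $\sigma,\kappa,\mathcal M,\mathcal V,\Lambda$ to zero. Then $\psi=\tau$, $\theta=3H$ solves (7) and (8). Indeed,

$$q=\varepsilon B_\rho,\qquad \dot n=-3Hn,\qquad \dot H=-\tfrac12\varepsilon(1-B_\rho),\qquad mn-K_0=\rho-B,$$

and $K_0'+3Hq-nm'=(P_\rho+B_\rho-B_\rho-P_\rho)\dot\rho=0$.

Define

$$w=\frac q2-\frac{Hm'}m=\frac{\varepsilon B_\rho}2+P_\rho(\rho-B)>0.$$

Equation (9) gives $\mathcal D=3\varepsilon w>0$. With $y=1/\Theta=3P_\rho H/w$, equation (11) gives $\mathcal N_i=2w^2(\dot y+Hy-1)$, and this extends to the fold by continuity.

Let $\mathcal I$ be the compact interval of $\psi$ on which $\rho\ge\rho_1/2$. There $P=3\rho/4$, and

$$c_s^2=\frac{\mathcal N_i}{\mathcal D}=\frac32\,\frac{(\rho-B)w_\rho}{w}-\frac34+\frac5{12}B_\rho.$$

For $\rho\le2\rho_1$, the quantities $B/\rho$, $B_\rho$ and $\rho B_{\rho\rho}$ are $O(\rho_1)$, so $c_s^2=3/4+O(\rho_1)$. For $\rho\ge2\rho_1$ we have $w=3\rho/4+\rho^2$, and

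$$c_s^2=\frac34-\frac{2\rho}3+\frac{6\rho(1-\rho)}{3+4\rho}\ge\frac1{12},\qquad 1-c_s^2=\frac{9-36\rho+104\rho^2}{12(3+4\rho)}>0.$$

The last numerator has negative discriminant. For small $\rho_1$, therefore,

$$0<\mathcal N_i<\mathcal D\quad\text{on }\mathcal I.\tag{14}$$

Outside $\mathcal I$ we have $G'=\beta'=0$. For $|\psi|\le T$, equations (7) and (10) then give $\mathcal D=n'm'>0$ and $c_s^2=P_\rho\in[1/2,1]$. For $|\psi|>T$ the scalar is canonical. These two statements hold on every solution, not only on the reference one.

### 3.3 Spherical, toroidal and hyperbolic exteriors

On the branch $\psi\le-T$ the theory has the dilaton black holes of [10]:

$$f=h^{1/2}\Delta,\qquad r^2=x^2h^{1/2},\qquad e^{-\alpha\phi}=h^{1/2},\qquad Q^2=\tfrac32\mu b,\tag{15}$$

$$h=1-\frac bx,\qquad\Delta=k-\frac\mu x+\frac{x^2}{L^2},\qquad\mu,b>0.$$

For $k=1$ and $L=\infty$ they are asymptotically flat. For $k\le0$ we take $L<\infty$, so they are asymptotically anti-de Sitter. The quasi-Minkowskian asymptotics of [2] would violate the null energy condition at large $r$, by an amount $(1-k)/r^2$.

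The function $\Delta$ is increasing and has one zero $x_H$. We assume

$$d\equiv-\Delta(b)>0,\qquad\delta\equiv\frac{E}{d^{1/3}b^{4/3}}\le\delta_0,\qquad\text{where }E=1+\frac\mu b+\frac{b^2}{L^2}\ge d.\tag{16}$$

The first condition says that $x_H>b$. The second says that the black hole is large, and $\delta_0$ is fixed below.

For $L=\infty$, (16) holds at any fixed non-extremal, non-zero charge-to-mass ratio once the mass is large enough. For finite $L$ and any $k$, the choice $b\ge L$, $\mu=4b^3/L^2$ gives $\delta\le5L^{-4/3}$. So for $L$ large, (16) includes arbitrarily large black holes of each topology.

Outside the horizon $X<0$. Inside it,

$$X=\frac{3b^2|\Delta|}{16x^4h^{3/2}},\qquad H_r=-\frac m{\sqrt6}\Big(\frac{4x}b-3\Big),\qquad H_A=-\frac m{\sqrt6}\Big(1+\frac{2x^2h\Delta_x}{b\Delta}\Big).\tag{17}$$

As $x$ decreases from $x_H$ to $b$, $X$ increases monotonically from $0$ to $\infty$. It therefore reaches $\chi(-T)$ at a unique $x_*$. We use (15) for $x\ge x_*$.

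From now on, constants do not depend on $k,L,\mu,b$. Since $|\Delta|\le d$ in the interior, (17) gives

$$h_*\le C(d/b^2)^{2/3}=C\delta\,d/E.$$

Since $0<x\Delta_x\le8E$ on $[b,2b]$, it follows that $|\Delta_*|=d(1+O(\delta))$. Using (17) once more,

$$d\,b^{-2}h_*^{-3/2}=O(1),\qquad E\,b^{-2}h_*^{-1/2}=O(\delta).\tag{18}$$

The second expression bounds $|\kappa|$, $\mathcal M$ and $\nu_\pm\equiv L^{-2}e^{\pm\alpha\phi}$ at $x_*$. Also, (17) gives $H_A,H_r=-m/\sqrt6+O(\delta)$ there. Thus *the interior reaches $\psi=-T$ within $O(\delta)$ of the reference solution.*

The curvature invariants of (1) are polynomials in $f_{xx}$, $f_xr_x/r$, $fr_{xx}/r$ and $(k-fr_x^2)/r^2$. For $x>b$ we have $|h_x/h|,|r_x/r|\le1/(xh)$ and $|\Delta|/x^2\le(d+2Eh)/b^2$. Each of the four functions is therefore bounded by

$$Cb^{-2}\big(d\,h^{-3/2}+E\,h^{-1/2}\big).$$

By (18), this is at most a constant for all $x\ge x_*$.

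### 3.4 The bounce and the expanding phase

Supplement (8) and (9) with

$$\dot\kappa=-2H_r\kappa,\qquad\dot{\mathcal M}=-(4H_r+\alpha m)\mathcal M,\qquad\dot\nu_\pm=\pm\alpha m\nu_\pm.$$

This is an autonomous system for $(\psi,n,\theta,\sigma,\kappa,\mathcal M,\nu_\pm)$ whose only parameter is $\Lambda$. It is smooth near the reference trajectory, including at the fold, because $\mathcal D>0$.

By continuous dependence, for small $\Lambda$ and $\delta$ the solution crosses $[-T,T]$ within $O(\Lambda+\delta)$ of that trajectory. The strict inequalities (14) persist. The quantities $\kappa$ and $\mathcal M$ remain $O(\delta)$, since their equations are homogeneous.

We now fix such a $\Lambda>0$. We then fix $\delta_0$ so that, at $\psi=T$,

$$H_r>0,\qquad\theta>0,\qquad|\kappa|+\mathcal M\le\Lambda/2,\qquad X+\mathcal M<\chi(T-1).$$

The rest of the evolution follows Wald's argument [17]. On the second canonical branch,

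$$H_r(\theta+\sigma)=\tfrac13(\theta^2-\sigma^2)=X+\Lambda+\mathcal M-\kappa,\qquad\frac d{d\tau}(X+\mathcal M)=-\theta m^2-4H_r\mathcal M.\tag{19}$$

While $H_r>0$, both $|\kappa|$ and $\mathcal M$ are non-increasing, so the first expression is at least $\Lambda/2$. Hence $H_r$ cannot vanish and $\theta\ge\sqrt{3\Lambda/2}$. Then $X+\mathcal M$ decreases, and the solution stays on this branch.

Equation (8) bounds $\sigma$, and (19) bounds $\theta$. The solution thus exists for all $\tau$, with $H_r$ bounded away from zero. It follows that $\kappa$ and $\mathcal M$ decay exponentially. By (8) so do $m$ and $\sigma$, and

$$H_A,H_r\to H_\infty=\sqrt{\Lambda/3}$$

exponentially. Throughout this subsection, $H_A$, $H_r$, their first derivatives and $\kappa$ are bounded by constants. So is the curvature.

### 3.5 Global structure

Since $A\sim e^{H_\infty\tau}$, the coordinate $x$ covers the whole real line. The function $f$ has a single simple zero, $|f|\le\mathrm{const}\,(1+x^2)$, and $r$ has a positive minimum.

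In Kruskal coordinates the metric is $-\Omega\,dU\,dV+r^2d\Sigma_k^2$. Here $\Omega>0$, $x$ and all scalar fields are smooth functions of $z=UV\in(z_-,z_+)$. The value $z_+$ is finite and represents de Sitter infinity. The value $z_-$ is $-\infty$ for $L=\infty$, and represents the anti-de Sitter boundary otherwise.

A geodesic with squared norm $p$, Killing energy $\omega$ and momentum $j$ along $\Sigma_k$ satisfies

$$\Big(\frac{dx}{ds}\Big)^2=\omega^2+f\Big(p-\frac{j^2}{r^2}\Big).$$

So $x$ stays bounded for bounded $s$. The geodesic equation also gives

$$\frac d{ds}\Big(\Omega\frac{dU}{ds}\Big)=U\left[\frac{\Omega_z}\Omega\Big(\frac{j^2}{r^2}-p\Big)-\frac{(r^2)_z\,j^2}{r^4}\right],$$

and the same equation for $V$. These are linear equations with bounded coefficients. Thus $U$, $V$ and their derivatives stay bounded for bounded $s$, and every geodesic is complete.

Along a future-directed causal curve, $U$ and $V$ are non-decreasing and $U+V$ increases. Since $\Sigma_k$ is compact, a future-inextendible one must have $U+V\to\infty$, or $z\to z_+$ with $U,V>0$, or $z\to z_-$. The same holds to the past with signs reversed. We have proved the following.

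**Theorem 1.** *The functions and the constant $\Lambda$ in (12) and (13), and a number $\delta_0>0$, can be fixed once so that every exterior (15) satisfying (16) extends to a smooth solution of (2) with these properties.*

1. *All geodesics are complete, so the spacetime is inextendible.*
2. *The function $f$ has one zero and there is no inner Cauchy horizon. For $L=\infty$ the slice $U+V=0$ is a Cauchy surface. For $L<\infty$ every inextendible causal curve meets this slice or has an end on the anti-de Sitter boundary.*
3. *Each polynomial Riemann invariant of degree $N$ is bounded by $C\ell^{-2N}$, with $C$ independent of $k,L,\mu,b$.*
4. *There is no ghost, gradient instability or superluminal mode at any point.*

## 4 Absence of mass inflation

Fix one of these black holes and a slice $x=x_0\in(x_*,x_H)$ in its future interior. The slice is $\mathbb R\times\Sigma_k$ and may lie arbitrarily close to the horizon. As in the work of Dafermos and Luk on Kerr [18], we perturb the data on such an interior slice.

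Bars denote the background, and $F=\bar F+d\mathcal A$. We measure perturbations of the data for $(g,\mathcal A,\phi)$ in $H^N_{\rm ul}$. This is the supremum over $t_0$ of the $H^N$ norm on $[t_0,t_0+1]\times\Sigma_k$, so no decay in $t$ is required.

### 4.1 The Cauchy problem across the fold

We use Leray's theorem [19] in the following form. Consider a system $h_j(\partial)u_j=f_j$, where $h_j$ is a scalar operator of order $s_j-t_j$, strictly hyperbolic with respect to $d\tau$. Suppose that $f_j$ and the coefficients of $h_j$ involve only derivatives of $u_i$ of order less than $s_i-t_j$. Then the Cauchy problem is locally well posed in Sobolev spaces of high order, with finite propagation speed. In particular, data close to those of a smooth solution give a nearby solution on any compact time interval.

Impose the gauge conditions

$$\Upsilon^\mu\equiv g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\bar\Gamma^\mu_{\alpha\beta})=0,\qquad g^{\mu\nu}\bar\nabla_\mu\mathcal A_\nu=0.$$

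Replace (4) by $R_{\mu\nu}-\nabla_{(\mu}\Upsilon_{\nu)}=\mathcal R_{\mu\nu}$, and reduce the Maxwell equation in the usual way. These are wave equations for $u=(g,\mathcal A)$, with operator $\Box_0=g^{\mu\nu}\partial_\mu\partial_\nu$. Below, $\mathsf f(\dots)$ is any smooth function of the listed derivatives and of lower ones.

Up to any finite time, the background is covered by finitely many overlapping time intervals of three kinds.

**(a) $G'=0$.** The equations for $u$ and $\phi$ form a standard system of quasilinear wave equations.

**(b) $\psi\in\mathcal I$, away from the fold.** Eliminate $\psi$ and $\lambda$ as in Sec. 2.1. The equations are $\Box_0u=\mathsf f(\partial u,\partial^2\phi)$ and $\Phi(\partial u,\partial^2\phi)=0$. Apply $\Box_0$ to the second, and remove $\Box_0\partial u$ by means of the first. This gives

$$\mathcal Z^{\mu\nu}\partial_\mu\partial_\nu\Box_0\phi=\mathsf f(\partial^2u,\partial^3\phi).$$

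By (14) the two cones are strictly nested, so this operator is strictly hyperbolic. Leray's theorem applies to $(u,\phi)$ with $(s_i)=(3,4)$ and $(t_j)=(1,0)$.

**(c) Near the fold.** At the fold, (6) gives $m^2\mathcal N_i=-G'\Phi_\lambda$, so $\Phi_\lambda\ne0$. We solve $\Phi=0$ for $\lambda$ and insert the result in $\mathcal C=0$. Differentiating $X=\chi$ twice gives

$$v\cdot\nabla S_{\mu\nu}=-\chi'\nabla_\mu\nabla_\nu\psi+(\text{Riemann terms})+\mathsf f(\partial u,\partial\psi,\partial^2\phi).$$

We use this to remove $v\cdot\nabla S$ from $v\cdot\nabla\lambda$. The second derivatives of $\psi$ in $\Phi_\lambda\mathcal C$ then combine into exactly (6). The system becomes

$$\Box_0u=\mathsf f,\qquad\mathcal Z^{\mu\nu}\partial_\mu\partial_\nu\psi=\mathsf f\,\partial^2u+\mathsf f,\qquad X=\chi(\psi),\tag{20}$$

where every $\mathsf f$, and $\mathcal Z$ itself, depends on $(\partial u,\partial\psi,\partial^2\phi)$. Nothing here is singular at the fold.

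Apply $\Box_0$ to the second equation and $\mathcal Z^{\mu\nu}\partial_\mu\partial_\nu\Box_0$ to the third. In each case, use the preceding equations to remove the top derivatives of the other fields. This gives

$$\begin{aligned}\mathcal Z^{\mu\nu}\partial_\mu\partial_\nu\Box_0\psi&=\mathsf f(\partial^3u,\partial^3\psi,\partial^4\phi),\\ v^\gamma\mathcal Z^{\mu\nu}\partial_\gamma\partial_\mu\partial_\nu\Box_0\phi&=\mathsf f(\partial^3u,\partial^3\psi,\partial^4\phi).\end{aligned}$$

On the background the characteristic speeds are $0,\pm c_s,\pm1$. They are distinct in every direction by (14), and they stay distinct under small perturbations. Leray's theorem applies to $(u,\psi,\phi)$ with $(s_i)=(4,4,5)$ and $(t_j)=(2,0,0)$.

### 4.2 Recovering the field equations

The data for each interval come from the solution on the previous one, so all residuals vanish initially, together with their derivatives.

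In (b), the residual $\Phi$ satisfies $\Box_0\Phi=0$, and so it vanishes. In (c), the residual of the second equation of (20) vanishes for the same reason. The residual of the third is then annihilated by $\mathcal Z^{\mu\nu}\partial_\mu\partial_\nu\Box_0$, and vanishes too. The Maxwell gauge function obeys a homogeneous wave equation, so the Maxwell equations hold.

The divergence of the total stress tensor is now $\mathcal Cv_\nu+\mathcal E\nabla_\nu\psi$. The Bianchi identity and (5) give

$$\Box\Upsilon_\nu+R_{\nu\mu}\Upsilon^\mu=-2(\mathcal Cv_\nu+\mathcal E\nabla_\nu\psi),\qquad v\cdot\nabla\mathcal E+\chi'\mathcal C=G'v^\mu v^\nu\nabla_\mu\Upsilon_\nu.$$

In (b) we have $\mathcal E=0$ and $\chi'\ne0$. In (c) we have $\mathcal C=0$. In either case this is a closed, homogeneous linear system, and the $L^2$ energy estimate for $(\Upsilon,\nabla\Upsilon,\mathcal E)$ shows that its solution vanishes. All the field equations hold.

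The background is invariant under translations of $t$, and propagation speeds are finite. Hence smallness in $H^N_{\rm ul}$ propagates to any finite time $\tau_1$, with a fixed finite loss of derivatives. For large $\tau_1$, the perturbed data at $\tau_1$ satisfy the hypothesis of the lemma in Appendix A. That lemma completes the proof of the following.

**Theorem 2.** *For each black hole of Theorem 1 and each slice $x=x_0$ as above, there are $N$ and $\eta>0$ with the following property. Smooth data that satisfy the constraints and are $\eta$-close to the background in $H^N_{\rm ul}$ have a globally hyperbolic future development that is future causally geodesically complete. Its curvature is bounded, and tends exponentially to that of de Sitter space.*

## 5 Conclusions

A change of horizon topology makes it possible to have finite curvature with a single horizon [2], but it does not give a complete interior. A fold in the kinetic variable does, for every topology and without ghosts. The resulting interiors remain regular under all small perturbations, including non-symmetric and non-decaying ones.

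The result has four limitations.

- The charge must be non-zero, because it sources the dilaton that triggers the bounce. For $L=\infty$, condition (16) allows charge-to-mass ratios down to order $(\ell/\mu)^{1/3}$, but the Schwarzschild metric remains a singular solution.
- Theorem 2 starts inside the horizon, and its constant $\eta$ depends on the black hole and on the slice.
- We have not proved nonlinear stability of the exterior, which is a question in ordinary Einstein–Maxwell–dilaton theory. Nor have we treated formation by collapse.
- The functions in the action are smooth and designed for the purpose. We have not derived them from a quantum theory.

## Appendix A: Stability of the expanding region

Stability results of this kind go back to [20]. We give a direct proof that includes the dilaton coupling, using frame variables as in [21].

Work on the second canonical branch and write $H=H_\infty$. Use Gaussian coordinates based on the slice $\tau_1$, relabelled $\tau=0$, and an orthonormal spatial frame $e_I$ that is parallel along $e_0=\partial_\tau$. Write the second fundamental form as $H\delta_{IJ}+\Pi_{IJ}$, and put

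$$\vartheta=\Pi_{II},\qquad\Gamma_{IJB}=g(\nabla_Ie_J,e_B),\qquad W=(\Pi,\Gamma,e_\mu\phi,e^{-\alpha\phi/2}F_{\mu\nu}).$$

The manifold $\mathbb R\times\Sigma_k$ has a global $t$-independent frame. We use it to define derivatives and the components of $e_I$. Let $Y$ be the $H^5_{\rm ul}$ norm of $(W,e_I)$. On the background, $Y\to0$ as $\tau_1\to\infty$, by Sec. 3.4.

**Lemma.** *If $Y(0)$ is small enough, the solution exists for all $\tau\ge0$, satisfies $Y\le CY(0)e^{-H\tau}$, and is future causally geodesically complete.*

*Proof.* Let $\simeq$ denote equality up to terms quadratic in $W$ with constant coefficients. The Gauss, Codazzi and Raychaudhuri equations give

$$\begin{aligned}\partial_\tau\Pi_{IJ}+3H\Pi_{IJ}+H\vartheta\delta_{IJ}&\simeq e_I\Gamma_{CJC}-e_C\Gamma_{IJC},\\ \partial_\tau\Gamma_{IJB}+H\Gamma_{IJB}&\simeq e_J\Pi_{BI}-e_B\Pi_{JI},\\ \partial_\tau\vartheta+2H\vartheta&\simeq0.\end{aligned}$$

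The constraints are $e_I\Pi_{IJ}\simeq e_J\vartheta$ and $e_J\Gamma_{CJC}\simeq2H\vartheta$. The frame obeys $\partial_\tau e_I+He_I=-\Pi_{IJ}e_J$.

Differentiate $|\Pi|^2+\frac12|\Gamma|^2+\vartheta^2$ with respect to $\tau$. The terms with spatial derivatives add up to

$$-2e_C(\Pi_{IJ}\Gamma_{IJC})+2\Pi_{IJ}e_I\Gamma_{CJC}.$$

Two integrations by parts and the two constraints turn this into $4H\vartheta^2$, up to cubic terms. The total quadratic contribution is then

$$-6H|\Pi|^2-H|\Gamma|^2-2H\vartheta^2\le-2H\big(|\Pi|^2+\tfrac12|\Gamma|^2+\vartheta^2\big).$$

The matter equations are symmetric hyperbolic. Their damping rates are $3H$ for $e_0\phi$, $H$ for $e_I\phi$ and $2H$ for the electromagnetic field. Their energy, and $|e_I|^2$, obey the same inequality.

Repeat this for up to five spatial derivatives, integrating with the weight $1/\cosh(t-t_0)$. Each commutator, and each term from differentiating the weight or the frame, carries an extra factor of $e_I$ or $W$. By the Sobolev product inequality, all these terms are $O(Y^3)$. Taking the supremum over $t_0$ gives

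$$Y(\tau)^2\le Ce^{-2H\tau}Y(0)^2+C\int_0^\tau e^{-2H(\tau-\tau')}Y(\tau')^3\,d\tau'.$$

For small $Y(0)$, a continuity argument yields $Y\le CY(0)e^{-H\tau}$.

In particular $X$ stays small, so the solution remains on the canonical branch. The curvature differs from that of de Sitter space by $O(Y)$. Since $\Pi$ is integrable in time, $e^{H\tau}e_I$ remains uniformly non-degenerate, and the slices are complete Cauchy surfaces. Local existence in wave gauge continues the solution for a uniform time beyond each slice, and bounded curvature excludes focal points for a uniform time. The foliation therefore exists for all $\tau$.

Finally, $H\delta_{IJ}+\Pi_{IJ}$ is positive definite, so the spatial momentum of a causal geodesic never increases. Hence $d\tau/ds$ is bounded along it, and it is future complete. ∎
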